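\documentclass[preprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\per}{\operatorname{perm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Classical-wave simulation of boson sampling with non-identical single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boson sampling is believed to be classically hard when its $N$ input photons are identical and none is lost. For imperfect photons classical algorithms exist, but their cost bounds grow exponentially with the inverse noise rate. In this paper we prove that, for Haar-random interferometers with $M$ output ports, classical waves with random phases reproduce the output distribution at a polynomial cost that is independent of the noise. For arbitrary spectra with mean Hong--Ou--Mandel coincidence probability $\kappa$, the mean total variation error is at most $2/\sqrt{N\kappa^3}+4N^2/(M\sqrt{\kappa})$. A distinguishability $\kappa\gg N^{-1/3}$ thus suffices in a large interferometer. For equal pairwise overlaps we obtain a bound for every $M\ge N$. For $M=O(N)$ and weak noise, this bound vanishes as soon as the mean number of distinguishable or lost photons diverges, however slowly. If that number tends to zero, the ideal problem is recovered.
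\end{abstract}

\maketitle

\section{Introduction}

Sampling experiments in linear optics are among the simplest candidates for a quantum computational advantage. In the boson sampling problem (BSP) \cite{AA}, $N$ single photons cross a random interferometer with $M$ input and $M$ output ports, and the task is to sample the ports at which they are detected. The original evidence for its hardness concerns identical photons, which no real source emits.

Tamma and Laibacher \cite{TL} wrote the detection probabilities for arbitrary spectra as a weighted sum of $N!$ permanents (see also \cite{Tichy,Shch}) and asked about the complexity of the resulting problem. If on average only $O(\log N)$ photons are distinguishable, sampling to any prescribed error $\epsilon$ in time $\mathrm{poly}(N,1/\epsilon)$ remains hard under the usual conjectures \cite{GOJ}. At a fixed level of distinguishability, the sum can instead be truncated at a finite interference order \cite{Renema,Hoven}, although turning the truncated sum into a sampler with proven guarantees meets obstacles \cite{OJF,ShchNeg}.

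Recently, samplers running in time polynomial in the system size and $1/\epsilon$ were found for identical photons at any fixed loss rate \cite{GJ,Lim,AM}. The cost bounds of all these truncation methods are at least exponential in the inverse noise rate. To our knowledge, no polynomial-time sampler has been established, even at constant error, when the distinguishability or the loss rate decreases as a power of $N$. For loss, vanishing rates are identified as the remaining open range in \cite{Lim}.

Here, we give polynomial-time samplers with vanishing error inside this range. They cover arbitrary spectra at noise rates $\gg N^{-1/3}$ in large interferometers. They also cover equal overlaps at noise rates $\gg 1/N$ when the number of ports is linear in $N$.

\section{Interferometer and input description}

One photon enters each port $s\in\mathcal S=\{1,\dots,N\}$ of an interferometer with $M\times M$ unitary matrix $U$, where $M\ge N\ge2$. Its normalized amplitude $\boldsymbol\xi_s(\omega)$ specifies spectrum, emission time and polarization. The overlaps are
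\begin{equation}
g(s,s')=\int d\omega\;\boldsymbol\xi_s^*(\omega)\cdot\boldsymbol\xi_{s'}(\omega).
\end{equation}
As in \cite{TL}, all paths have equal length and the detectors resolve neither time nor polarization. A sample $\D$ is a multiset of output ports. Without loss, its probability is \cite{TL,Tichy,Shch}
\begin{equation}
P_U(\D)=\frac1{\D!}\sum_{\rho\in\Sigma_N}f_\rho\,
\per\big[U^*_{d,s}U_{d,\rho(s)}\big]_{d\in\D,\,s\in\mathcal S},
\qquad f_\rho=\prod_{s}g(s,\rho(s)),
\label{eq:P}
\end{equation}
where $\D!$ is the product of the factorials of the multiplicities. We also let each photon survive independently with probability $\eta\in(0,1]$. Then $P_U$ denotes the average of Eq.~\eqref{eq:P} over the surviving set.

We will need a slightly more general input. Let $B_1,\dots,B_L$ be disjoint nonempty sets of ports, called \emph{blocks}, and let one photon enter through a uniformly random port of each block, independently. The BSP has $L=N$ blocks of one port each. Put
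\begin{equation}
\mu_s=\frac1{L|B_i|}\quad(s\in B_i),\qquad
r_k=\frac{L(L-1)\cdots(L-k+1)}{L^k},
\end{equation}
and $\mu_s=0$ outside the blocks. For $k$-tuples $a,b$ of ports, write $a\sim b$ if $b$ is a rearrangement of $a$. Call $a$ \emph{transversal} if its entries lie in different blocks.

Given that $n$ photons survive, a transversal set $T$ of ports is occupied with probability $n!\,r_n^{-1}\prod_{s\in T}\mu_s$. List the detections in uniformly random order as $d=(d_1,\dots,d_n)$. Expanding the permanents in Eq.~\eqref{eq:P} shows that this list has probability $\bra dU^{\otimes n}R_nU^{\dagger\otimes n}\ket d$, where
\begin{equation}
R_k=\frac1{r_k}\sum_{\substack{a\sim b\\ a\text{ transversal}}}
\Big[\prod_{i=1}^k\mu_{a_i}\,g(b_i,a_i)\Big]\ket a\bra b .
\label{eq:R}
\end{equation}
Tracing out one factor of $R_{k+1}$ gives $R_k$, because the unused blocks have total weight $(L-k)/L=r_{k+1}/r_k$.

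A classical sampler receives $U$, $g$ and $\eta$ and produces a distribution $Q_U$. We measure its error by the mean total variation distance
\begin{equation}
\Delta=\E_U\,\frac12\sum_\D|P_U(\D)-Q_U(\D)|
\end{equation}
for Haar-random $U$. The sum includes all photon numbers and all collisions. By Markov's inequality, the distance is at most $\sqrt\Delta$ for all but a fraction $\sqrt\Delta$ of interferometers. Costs count arithmetic operations per sample, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

\section{Boson sampling based on ``random-phase'' waves}

Replace the photons by classical pulses $\sqrt{\mu_s}\,e^{i\theta_s}\boldsymbol\xi_s$ with independent uniform phases $\theta_s$. The output intensities are
\begin{equation}
I_d=\int d\omega\,\Big|\sum_sU_{d,s}\sqrt{\mu_s}\,e^{i\theta_s}\boldsymbol\xi_s(\omega)\Big|^2
=\bra dUA_\theta U^\dagger\ket d,
\end{equation}
where $(A_\theta)_{s,s'}=\sqrt{\mu_s\mu_{s'}}\,g(s',s)\,e^{i(\theta_s-\theta_{s'})}$ is a density matrix. The \emph{wave sampler} draws the number $n$ of surviving photons, draws the phases, and then draws $n$ ports independently from the distribution $I_d$. This costs $O(MN^2)$, or $O(MN)$ if $g\equiv1$. Its statistics are obtained by replacing $R_n$ with $W_n$, where
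\begin{equation}
W_k=\E_\theta A_\theta^{\otimes k}
=\sum_{a\sim b}\Big[\prod_{i=1}^k\mu_{a_i}\,g(b_i,a_i)\Big]\ket a\bra b .
\label{eq:W}
\end{equation}

For the BSP, define the noise parameter
\begin{equation}
\kappa=1-\eta^2\,\frac{1+V}2,\qquad V=\frac1{N^2}\sum_{s,s'}|g(s,s')|^2 .
\end{equation}

\begin{theorem}[Arbitrary spectra]\label{thm:1}
For any spectra and any transmission with $\kappa>0$, the wave sampler has error
\begin{equation}
\Delta\le\frac{2}{\sqrt{N\kappa^3}}+\frac{4N^2}{M\sqrt\kappa}.
\label{eq:thm1}
\end{equation}
\end{theorem}

The restriction on $M$ can be removed for photons that share one spectral component and are otherwise orthogonal \cite{Hoven}. This class contains the equal overlaps of \cite{Renema,GOJ} and the pure loss of \cite{GJ,Lim,AM}.

\begin{theorem}[Arbitrary number of ports]\label{thm:2}
Let $g(s,s')=\sqrt{x_sx_{s'}}$ for $s\ne s'$, with $x_s\in[0,1]$. Suppose that $p\le\eta x_s\le1-\delta$ for all $s$, with $p,\delta>0$, and put $\nu=\delta+N/M$. For every $M\ge N$, a variant of the wave sampler with cost $O(MN)$ has error
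\begin{equation}
\Delta\le K\left(\frac1{p^2\sqrt{N\nu^3}}+\frac{e^{-pN\delta/192}}{\sqrt{p\nu}}\right),
\label{eq:thm2}
\end{equation}
where $K$ is a universal constant.
\end{theorem}

As an illustration, take two photons at a lossless balanced beam splitter. Equation~\eqref{eq:P} gives the coincidence probability $(1-|g(1,2)|^2)/2$ \cite{HOM}. For $\eta=1$ and any $N$, $\kappa$ is the mean of this quantity over all $N^2$ pairs $(s,s')$. The waves give a dip of only half the depth, because they allow two detections to come from one source. With $N$ sources, however, such repetitions affect only a fraction $O(k^2/N)$ of a $k$-photon correlation, while noise suppresses the orders $k\gg1/\kappa$. Lemma~\ref{lem:1} makes this precise.

For identical photons, the wave sampler is the mean-field sampler of Tichy \emph{et al.} \cite{MF}. Oszmaniec and Brod \cite{OB} showed that it is accurate for every interferometer when $o(\sqrt N)$ photons survive, since the two states are then close in trace norm. In the theorems above all $N$ photons may survive. The states can then be far apart, and only their detection statistics in a typical interferometer agree.

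\subsection*{Few-photon correlations}

Define
\begin{equation}
C_{s,s'}=L\,\mu_s\,|g(s,s')|^2\mu_{s'},\qquad q=\tfrac12\big[(\tr C)^2+\tr C^2\big].
\end{equation}
The matrix $C$ is positive semidefinite by the Schur product theorem. Each block contributes at most $1/L$ to its trace, so $\tr C\le1$ and $q\le1$.

\begin{lemma}\label{lem:1}
For $0\le k\le L$ we have $\binom Lk\|W_k\|^2\le q^{\lfloor k/2\rfloor}$ and
\begin{equation}
\binom Lk\|R_k-W_k\|^2\le
\min\Big\{q^{\lfloor k/2\rfloor},\ \frac{k(k-1)}L\,q^{\lfloor k/2\rfloor-1}\Big\}.
\label{eq:lem1}
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a centered circular complex Gaussian vector with covariance $C$. Put
\[
Y_i=\sum_{s\in B_i}|z_s|^2,\qquad Y=\sum_iY_i,\qquad h_k=\E Y^k/k!.
\]
Diagonalizing $C$ shows that $h_k$ is the sum of all monomials of degree $k$ in the eigenvalues of $C$. Hence $h_1\le1$, $h_2=q$ and $h_{j+k}\le h_jh_k$. In particular, $h_k\le q^{\lfloor k/2\rfloor}$.

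Write $C[a]=[C_{a_i,a_j}]_{i,j}$. By Eq.~\eqref{eq:W}, row $a$ of $W_k$ has squared norm at most $L^{-k}\per C[a]$. Wick's formula gives $\per C[a]=\E\prod_i|z_{a_i}|^2$. Therefore
\begin{equation}
\binom Lk\sum_b|\bra aW_k\ket b|^2\le\frac{r_k}{k!}\,\E\prod_{i=1}^k|z_{a_i}|^2 .
\label{eq:row}
\end{equation}
Summing over $a$ gives $\binom Lk\|W_k\|^2\le r_kh_k$, which proves the first claim. For $k\le1$ we have $R_k=W_k$, so let $k\ge2$.

On transversal rows, $R_k-W_k=(r_k^{-1}-1)W_k$. Maclaurin's inequality for the elementary symmetric polynomial $e_k$ gives
\[
\sum_{a\text{ transversal}}\prod_i|z_{a_i}|^2=k!\,e_k(Y_1,\dots,Y_L)\le r_kY^k .
\]
By Eq.~\eqref{eq:row}, these rows contribute at most $(1-r_k)^2h_k$ to the left side of Eq.~\eqref{eq:lem1}.

On all other rows $R_k$ vanishes, so they contribute at most $r_kh_k$. Since $(1-r_k)^2+r_k\le1$, the first bound in Eq.~\eqref{eq:lem1} follows.

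For the second bound, note that a non-transversal tuple has two entries in one block. These rows therefore contribute at most
\begin{equation}
\binom k2\sum_{i=1}^L\frac{\E[Y_i^2Y^{k-2}]}{k!}.
\label{eq:rep}
\end{equation}
Choose vectors $v_s$ with Gram matrix $C$. Then $\per C[a]/k!$ is the squared norm of the projection of $v_{a_1}\otimes\dots\otimes v_{a_k}$ onto the symmetric subspace. Symmetrizing only within the first two factors and within the last $k-2$ projects onto a larger subspace, so
\[
\frac{\per C[a]}{k!}\le\frac{\per C[a_1,a_2]}{2}\,\frac{\per C[a_3,\dots,a_k]}{(k-2)!}
\le C_{a_1,a_1}C_{a_2,a_2}\frac{\per C[a_3,\dots,a_k]}{(k-2)!}.
\]
Summing over $a_1,a_2\in B_i$ and over all other entries yields $\E[Y_i^2Y^{k-2}]/k!\le h_{k-2}/L^2$. Thus expression \eqref{eq:rep} is at most $\binom k2h_{k-2}/L$. The transversal rows obey the same bound, because $(1-r_k)^2\le1-r_k\le\binom k2/L$ and $h_k\le h_{k-2}$. Adding the two contributions completes the proof.
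\end{proof}

\subsection*{Arbitrary spectra}

We prove Theorem~\ref{thm:1} by treating Gaussian matrices first and then passing to the Haar measure. The first step is an orthogonal expansion of the kind used in \cite{KK,OJF,GJ}. We may assume $M\ge4N$, since otherwise Eq.~\eqref{eq:thm1} is trivial.

\emph{Gaussian matrices.}
Let $X$ be an $n\times N$ matrix of independent standard complex Gaussians. For a Hermitian operator $\Xi$ on $(\mathbb C^N)^{\otimes n}$ that commutes with permutations of the factors, put
\[
F_\Xi(X)=\sum_{a,b}\bra a\Xi\ket b\prod_{i=1}^nX_{i,a_i}X^*_{i,b_i}.
\]
For each $i$, the constant $1$ and the variables $X_{i,s}X^*_{i,s'}-\delta_{s,s'}$ are orthonormal, and different rows are independent. Expand each factor in these variables. Selecting the constant term in row $i$ traces out factor $i$ of $\Xi$. Hence
\begin{equation}
\E F_\Xi=\tr\Xi,\qquad \E F_\Xi^2=\sum_{k=0}^n\binom nk\|\Xi_k\|^2,
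\label{eq:parseval}
\end{equation}
where $\Xi_k$ is the reduction of $\Xi$ to $k$ factors.

For the BSP, $\tr C=1$ and $\tr C^2\le V$, so $\eta^2q\le1-\kappa$. The binomial distribution of $n$ gives $\E_n\binom nk=\eta^k\binom Nk$. We insert Lemma~\ref{lem:1} in Eq.~\eqref{eq:parseval} and group the terms $k=2j$ and $k=2j+1$:
\begin{align}
\E_n\E\,(F_{R_n}-F_{W_n})^2&\le\frac8N\sum_{j\ge1}j^2(1-\kappa)^{j-1}\le\frac{16}{N\kappa^3},
\label{eq:g1}\\
\E_n\E\,F_{W_n}^2&\le2\sum_{j\ge0}(1-\kappa)^j=\frac2\kappa .
\label{eq:g2}
\end{align}

\emph{Haar matrices.}
An $N\times N$ submatrix $Z$ of $U$ has density proportional to $\det(1-Z^\dagger Z)^{M-2N}$ on the set $Z^\dagger Z<1$ \cite{AA}. Its normalization follows from Hua's integral \cite{Hua},
\[
\int_{Z^\dagger Z<1}\det(1-Z^\dagger Z)^\lambda\,dZ=\prod_{i,j=1}^N\frac{\pi}{\lambda+i+j-1},\qquad\lambda>-1 .
\]
Put $t=2N+1-i-j$, so that $0<t<2N$ and the mean of $t$ over $(i,j)$ is $N$. Differentiating at $\lambda=M-2N$ gives $\E\ln\det(1-Z^\dagger Z)=-\sum_{i,j}(M-t)^{-1}$. Also, $M\,\E\tr Z^\dagger Z=N^2$. The relative entropy of $\sqrt MZ$ with respect to the Gaussian ensemble is therefore
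\begin{equation}
\sum_{i,j}\Big[\ln\Big(1-\frac tM\Big)+\frac{2N-t}{M-t}\Big]
\le\sum_{i,j}\Big[\frac{2N-2t}M+\frac{t(2N-t)}{M(M-t)}\Big]
\le\frac{2N^4}{M^2}.
\end{equation}
Deleting rows cannot increase it. Let $\varphi(X)$ be the density of a rescaled $n\times N$ submatrix relative to the Gaussian ensemble. Since $y\ln y-y+1\ge(1-y)_+^2/2$ for $y\ge0$, where $(\cdot)_+$ is the positive part,
\begin{equation}
\E\,(1-\varphi)_+^2\le4N^4/M^2 .
\label{eq:phi}
\end{equation}

Let $\Delta_n$ be the mean distance between the two ordered lists, given $n$. For a list of distinct ports, the two probabilities are $M^{-n}F_{R_n}$ and $M^{-n}F_{W_n}$, evaluated at $X_{i,s}=\sqrt MU_{d_i,s}$. The total variation distance is one minus the sum of the pointwise minima. Keeping only lists of distinct ports in that sum gives
\[
1-\Delta_n\ge\frac{M(M-1)\cdots(M-n+1)}{M^n}\,\E\big[\varphi\min(F_{R_n},F_{W_n})\big].
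\]
Both functions are nonnegative with Gaussian mean one. The last expectation is thus at least $1-\frac12\E|F_{R_n}-F_{W_n}|-\E[(1-\varphi)_+F_{W_n}]$, and
\[
\Delta_n\le\frac{N^2}{2M}+\frac12\E|F_{R_n}-F_{W_n}|+\E\big[(1-\varphi)_+F_{W_n}\big].
\]
We average over $n$ and apply the Cauchy--Schwarz inequality with Eqs.~\eqref{eq:g1}, \eqref{eq:g2} and \eqref{eq:phi}:
\[
\Delta\le\frac{N^2}{2M}+\frac2{\sqrt{N\kappa^3}}+\frac{2\sqrt2\,N^2}{M\sqrt\kappa}.
\]
As $\kappa\le1$, this proves Theorem~\ref{thm:1}. \hfill$\square$

\subsection*{Arbitrary number of ports}

When collisions are frequent, we replace Eq.~\eqref{eq:parseval} by an inequality for identical photons. The representation theory behind it is known \cite{Mhiri,Kol,AM}, and a bound on correlation orders by reduced-state purities is given in \cite{Lim}. We derive the form needed here. It applies to a difference of states and retains a factor that is small unless $k$ is close to $0$ or to $n$.

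\begin{lemma}\label{lem:2}
Let $n\le M$, and let $\Xi$ be a Hermitian operator on the symmetric subspace of $(\mathbb C^M)^{\otimes n}$, whose Fock basis we denote by $\ket\D$. Then
\begin{equation}
\E_U\Big(\sum_\D\big|\bra\D U^{\otimes n}\Xi\,U^{\dagger\otimes n}\ket\D\big|\Big)^2
\le\sum_{k=0}^ne^{-k(n-k)/(3M)}\binom nk\|\Xi_k\|^2 .
\label{eq:lem2}
\end{equation}
\end{lemma}

\begin{proof}
Let $J_m=\binom{M+m-1}m$ and $J_{-1}=0$. Under conjugation by $U^{\otimes m}$, the operators on the $m$-boson space decompose into inequivalent irreducible components $\mathcal V_{m,k}$, $0\le k\le m$, of highest weights $(k,0,\dots,0,-k)$ \cite{Mhiri,AM}. The operators diagonal in the Fock basis are those fixed by all diagonal $U$. Comparing the levels $m=k$ and $m=k-1$ shows that $\mathcal V_{m,k}$ has dimension $J_k^2-J_{k-1}^2$ and that its diagonal subspace has dimension $J_k-J_{k-1}$.

Let $\Xi^{[k]}$ be the component of $\Xi$ in $\mathcal V_{n,k}$. By the Cauchy--Schwarz inequality and Schur orthogonality, the left side of Eq.~\eqref{eq:lem2} is at most
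\begin{equation}
J_n\sum_{k=0}^n\frac{\|\Xi^{[k]}\|^2}{J_k+J_{k-1}} .
\label{eq:schur}
\end{equation}

Tracing out one of $m$ bosons is the map $\mathcal L/m$, where $\mathcal L(\Xi)=\sum_d\hat a_d\,\Xi\,\hat a_d^\dagger$. This map commutes with the action of $U$. It therefore sends $\mathcal V_{m,k}$ to $\mathcal V_{m-1,k}$ and annihilates $\mathcal V_{k,k}$. The canonical commutation relations give $\mathcal L\mathcal L^\dagger-\mathcal L^\dagger\mathcal L=M+2m$ at level $m$. So $\mathcal L^\dagger\mathcal L$ acts on $\mathcal V_{m,k}$ as a scalar $\lambda_m$, with $\lambda_k=0$ and $\lambda_{m+1}=\lambda_m+M+2m$. The solution is $\lambda_m=(m-k)(M+m+k-1)$. Different components stay orthogonal under $\mathcal L$, hence
\[
\|\Xi_k\|^2\ge\|\Xi^{[k]}\|^2\prod_{m=k+1}^n\frac{\lambda_m}{m^2}
=\|\Xi^{[k]}\|^2\,\frac{(k!)^2\,(n-k)!\,(M+n+k-1)!}{(n!)^2\,(M+2k-1)!}.
\]
We insert this in expression \eqref{eq:schur} and use $J_k+J_{k-1}=(M+2k-1)(M+k-2)!/[k!\,(M-1)!]$. The coefficient of $\binom nk\|\Xi_k\|^2$ becomes
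\[
\frac{(M+n-1)!\,(M+2k-2)!}{(M+k-2)!\,(M+n+k-1)!}
=\prod_{i=0}^{k-1}\Big(1-\frac{n-k+1}{M+n+i}\Big)\le e^{-k(n-k)/(3M)} .\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:2}. All constants implied by $O(\cdot)$ in this proof are universal.

\emph{Good and classical photons.}
For the overlaps of the theorem, $f_\rho=\prod_{s:\rho(s)\ne s}x_s$. This is the probability that all ports moved by $\rho$ lie in a random set containing each $s$ independently with probability $x_s$. Equation~\eqref{eq:P} is linear in $f_\rho$, so it describes the following known mixture \cite{Renema,Moylett}.

Each photon is independently \emph{good} with probability $p_s=\eta x_s$, and the good photons undergo ideal boson sampling. Every other photon has a classical outcome, either loss ($\emptyset$) or a port $d$, with weights
\[
m_s(\emptyset)=1-\eta,\qquad m_s(d)=\eta(1-x_s)|U_{d,s}|^2 .
\]
The fate of photon $s$ thus has the law $p_sG+m_s$, where $G$ is the point mass on ``good''.

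The classical outcomes carry $U$-dependent information about which photons are good, whereas Lemma~\ref{lem:2} requires an operator independent of $U$. We remove this dependence by pairing the ports.

\emph{Hidden pairs.}
Form the pairs $\{1,2\},\{3,4\},\dots$, leaving one port unpaired if $N$ is odd. For a pair $\{s,s'\}$ put
\[
w=\sum_d\min\big(|U_{d,s}|^2,|U_{d,s'}|^2\big)=1-\frac12\sum_d\big||U_{d,s}|^2-|U_{d,s'}|^2\big| .
\]
The squared moduli in a row of $U$ are distributed as $M$ independent unit exponentials divided by their sum, and these ratios are independent of the sum. The minimum of two unit exponentials has mean $1/2$, so $\E w=1/2$. The second expression shows that $w$ is $\sqrt2$-Lipschitz in $U$ for the Hilbert--Schmidt norm.

A $1$-Lipschitz function on $\mathrm U(M)$ falls below its mean by $u$ or more with probability at most $e^{-cMu^2}$, for a universal $c>0$ \cite{Meckes}. Since $M\ge N$, a union bound shows that all pairs have $w\ge1/4$, except with probability $O(N^{-1/2})$. For the exceptional interferometers the sampler returns an arbitrary sample.

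For all other $U$, the measure $\min(m_s,m_{s'})$ has mass at least $1-\eta+\eta[1-\max(x_s,x_{s'})]/4\ge\delta/4$. Scale it down to a measure $\bar m$ of mass exactly $\delta/4$. The joint law of the two fates is then a sum of five nonnegative terms,
\begin{align}
(p_sG+m_s)\otimes(p_{s'}G+m_{s'})={}&p\,(G\otimes\bar m+\bar m\otimes G)
+p_sp_{s'}\,G\otimes G+m_s\otimes m_{s'}\nonumber\\
&+G\otimes(p_sm_{s'}-p\bar m)+(p_{s'}m_s-p\bar m)\otimes G .
\label{eq:five}
\end{align}
The mass of each term is independent of $U$. We select one term for each pair according to these masses. The pair is called \emph{hidden} if the first term, of mass $p\delta/2$, is selected. A hidden pair has exactly one good photon, whose port is uniform and independent of the classical outcome of the other photon.

Let $H$ record the selected terms and whether the unpaired photon, if any, is good. The law of $H$ does not depend on $U$. It fixes the number $n$ of good photons and the number $\ell\le n$ of hidden pairs. Given $H$, the good photons are independent of the classical outcomes. They are described by $R_n$ with $g\equiv1$ and $L=n$ blocks, of which $\ell$ have two ports and the rest have one.

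\emph{The sampler and its error.}
The sampler draws $H$ and the classical outcomes exactly. It then generates the remaining $n$ detections from the waves $W_n$ for these blocks. This costs $O(M)$ per pair and $O(MN)$ for the waves.

Both $R_n$ and $W_n$ are supported on the symmetric subspace and depend only on $H$. Let $\Delta_H$ be the distance between their detection statistics, averaged over all $U$. Convexity gives $\Delta\le\E_H\Delta_H+O(N^{-1/2})$.

For $n\ge1$, the matrix $C$ has rank one and trace $\tau=1-\ell/(2n)\ge1/2$, so $q=\tau^2$. Put
\[
\beta=\frac n{6M}+\frac\ell{4n}<1
\]
and apply Lemma~\ref{lem:2} to $\Xi=R_n-W_n$. For $k\le n/2$, the second bound in Eq.~\eqref{eq:lem1} shows that term $k$ is at most
\[
e^{-kn/(6M)}\,\frac{k^2}n\,\tau^{k-3}\le\frac{8k^2}n\,e^{-\beta k}.
\]
For $k=n-j>n/2$ we have $k\ge n/4+j/2$. The first bound in Eq.~\eqref{eq:lem1} then shows that term $k$ is at most
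\[
e^{-jn/(6M)}\,\tau^{k-1}\le2e^{-\ell/8}e^{-\beta j}.
\]
Summing both series gives
\begin{equation}
\Delta_H^2=O\Big(\frac1{n\beta^3}+\frac{e^{-\ell/8}}\beta\Big).
\label{eq:H}
\end{equation}

Finally, $n$ and $\ell$ are each sums of independent Bernoulli variables, with $\E n\ge pN$ and $\E\ell=\lfloor N/2\rfloor p\delta/2\ge pN\delta/6$. By the Chernoff bound, $n\ge pN/2$ and $\ell\ge pN\delta/12$, except with probability at most $2e^{-pN\delta/48}$. These two inequalities imply $\beta\ge p\nu/48$, and Eq.~\eqref{eq:H} then gives the two terms of Eq.~\eqref{eq:thm2}. Since $p\le1$ and $\nu\le2$, those terms also absorb the probabilities of the exceptional $U$ and $H$. This proves Theorem~\ref{thm:2}. \hfill$\square$

\subsection*{Limiting cases of vanishing distinguishability}

We apply the bounds in three situations where the noise can disappear as $N\to\infty$. In the first two we take $\eta=1$ and $M\ge N^{13/6}$, so that Eq.~\eqref{eq:thm1} tends to zero whenever $N\kappa^3\to\infty$.

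1) \emph{Gaussian pulses with different emission times:}
Let the photons share one Gaussian power spectrum of standard deviation $\Delta\omega$ and one polarization, with emission times $t_s$. Then $|g(s,s')|^2=e^{-\Delta\omega^2(t_s-t_{s'})^2}$. Suppose that the times lie in an interval of length $1/\Delta\omega$ and have empirical variance $\sigma^2$. From $1-e^{-y}\ge y/2$ on $[0,1]$ we get $\kappa\ge\sigma^2\Delta\omega^2/2$. The error therefore vanishes if $\sigma\Delta\omega\gg N^{-1/6}$, although the input is pure and every pairwise visibility may tend to one.

2) \emph{$N'$ identical and $N-N'$ distinguishable photons:}
This case is singled out as open in \cite{TL}. Each probability is a weighted sum of $\binom N{N'}$ squared moduli of $N'\times N'$ permanents. For $N'\ge1$,
\[
\kappa=\frac{(N-N')(N+N'-1)}{2N^2}\ge\frac{N-N'}{2N}.
\]
The distribution can thus be sampled with vanishing error in $O(MN^2)$ operations whenever $N-N'\gg N^{2/3}$, even if $N'/N\to1$.

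3) \emph{Equal overlaps:}
Let $x_s=x$, with $p=\eta x$ bounded away from zero, and put $\delta=1-\eta x$. Then $N\delta$ is the mean number of distinguishable or lost photons. Equation~\eqref{eq:thm2} tends to zero for every $M\ge N$ if $\delta\gg N^{-1/3}$. For $M=o(N^{4/3})$ it is enough that $N\delta$ exceed a suitable constant times $\log N$. For $M=O(N)$ we obtain
\begin{equation}
\Delta=O\big(N^{-1/2}+e^{-pN\delta/192}\big),
\end{equation}
which vanishes whenever $N\delta\to\infty$.

Conversely, all photons are good with probability at least $1-N\delta$, so $P_U$ is within $N\delta$ of the ideal distribution for every $U$ (compare \cite{ShchNoise}). If $N\delta\to0$, a sampler with vanishing error is therefore also one for the ideal BSP. For pure loss, bounded $N\delta$ already gives such a sampler, by retaining only the $N$-photon events. The scale $\delta\sim1/N$ is thus optimal for $M=O(N)$, unless the ideal problem can itself be sampled efficiently with vanishing error. Kalai and Kindler \cite{KK} found the same scale for the sensitivity of permanents to Gaussian noise.

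\section{Discussion}

We have shown that, in a typical large interferometer, the sum of $N!$ permanents in Eq.~\eqref{eq:P} is approximated by a phase average of products of classical intensities. The error bound depends on the spectra only through their mean two-photon visibility, which can be measured with beam splitters. This answers the question raised in \cite{TL}, in the sense of approximate sampling, for all spectra with $\kappa\gg N^{-1/3}$ and $M\gg N^2/\sqrt\kappa$.

For equal overlaps, reducing the number of ports widens the range that we can simulate. With $M=O(N)$, Lemma~\ref{lem:2} leaves only correlations among very few photons or among nearly all of them. The waves reproduce the former, and any diverging number of imperfect photons removes the latter. At a fixed loss rate, Theorem~\ref{thm:2} also reaches error $O(N^{-1/2})$ with $O(MN)$ operations. At that accuracy, the degrees of the polynomial bounds in \cite{GJ,Lim,AM} grow as the loss rate decreases.

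Unlike those algorithms, our samplers cannot be made more accurate by running longer. The results are therefore consistent with the hardness of sampling to arbitrary inverse-polynomial error \cite{GOJ}, and they do not exclude telling a device from the waves with sufficiently many samples. The bounds are asymptotic and make no claim about present experiments, exact sampling or structured interferometers.

Two questions remain open. We do not know whether the exponent $1/3$ is optimal for $M\gg N^2$. We also do not know whether the threshold $1/N$ for a linear number of ports extends to arbitrary spectra.

\begin{thebibliography}{99}
\bibitem{AA} S. Aaronson and A. Arkhipov, Theory Comput. \textbf{9}, 143 (2013).
\bibitem{TL} V. Tamma and S. Laibacher, \emph{Boson sampling with non-identical single photons}, arXiv:1512.05579.
\bibitem{Tichy} M. C. Tichy, Phys. Rev. A \textbf{91}, 022316 (2015).
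\bibitem{Shch} V. S. Shchesnovich, Phys. Rev. A \textbf{91}, 013844 (2015).
\bibitem{GOJ} B. Go, C. Oh, and H. Jeong, \emph{Quantum computational advantage of noisy boson sampling with partially distinguishable photons}, arXiv:2501.13433.
\bibitem{Renema} J. J. Renema \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 220502 (2018).
\bibitem{Hoven} S. N. van den Hoven, E. Kanis, and J. J. Renema, \emph{Efficient classical algorithm for simulating boson sampling with heterogeneous partial distinguishability}, arXiv:2406.17682.
\bibitem{OJF} C. Oh, L. Jiang, and B. Fefferman, \emph{On classical simulation algorithms for noisy Boson Sampling}, arXiv:2301.11532.
\bibitem{ShchNeg} V. S. Shchesnovich, \emph{Classical sampling from noisy Boson Sampling and the negative probabilities}, arXiv:2307.05344.
\bibitem{GJ} B. Go and H. Jeong, \emph{Polynomial-time classical simulation of BosonSampling under any constant-fraction photon loss}, arXiv:2610.27065.
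\bibitem{Lim} Y. Lim, \emph{Boson sampling is fragile to loss}, arXiv:2611.01434.
\bibitem{AM} A. Angrisani and H. Mhiri, \emph{Polynomial-time classical simulation of boson and fermion sampling under thermal loss}, arXiv:2611.08444.
\bibitem{HOM} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{MF} M. C. Tichy, K. Mayer, A. Buchleitner, and K. M{\o}lmer, Phys. Rev. Lett. \textbf{113}, 020502 (2014).
\bibitem{OB} M. Oszmaniec and D. J. Brod, New J. Phys. \textbf{20}, 092002 (2018).
\bibitem{KK} G. Kalai and G. Kindler, \emph{Gaussian noise sensitivity and BosonSampling}, arXiv:1409.3093.
\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (AMS, Providence, 1963), Chap.~2.
\bibitem{Mhiri} H. Mhiri, H. Thomas, L. Monbroussou, U. Chabaud, Z. Holmes, and E. Kashefi, \emph{Boson sampling beyond the dilute regime: second moments and anti-concentration}, arXiv:2604.14323.
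\bibitem{Kol} Z. Kolarovszki, \'A. Kaposi, Z. Zimbor\'as, and M. Oszmaniec, \emph{General framework for anticoncentration and linear cross-entropy benchmarking in photonic quantum advantage experiments}, arXiv:2604.15258.
\bibitem{Moylett} A. E. Moylett, R. Garc\'ia-Patr\'on, J. J. Renema, and P. S. Turner, Quantum Sci. Technol. \textbf{5}, 015001 (2019).
\bibitem{Meckes} E. S. Meckes and M. W. Meckes, Electron. Commun. Probab. \textbf{18}, no.~78 (2013).
\bibitem{ShchNoise} V. S. Shchesnovich, \emph{Noise in BosonSampling and the threshold of efficient classical simulatability}, arXiv:1902.02258.
\end{thebibliography}

\end{document}
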